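\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\KL}[2]{D_{\mathrm{KL}}(#1\,\|\,#2)}
\newcommand{\TV}[2]{\|#1-#2\|_{\mathrm{TV}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\clip}{clip}

\title{Cold Starts for the Log-Laplace Proximal Sampler\\ and Sampling in General Norms}
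\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sampling from densities proportional to $\exp(-F-r)$ on a convex body in $\R^d$. Here $F$ is a convex average of $G$-Lipschitz functions, and $r$ is $\mu$-strongly convex, in an arbitrary norm. Known guarantees for the log-Laplace proximal sampler of Gopi, Lee, Liu, Shen and Tian reach the optimal $\tO(\kappa)$ value queries, where $\kappa=G^2/\mu$, only from a warm start. We remove this assumption. The main tool is a three-point inequality for the Bregman transport cost, which gives convergence in KL divergence from every initial distribution, at a sharp rate. We also show that entropy contraction, the previously proposed route to this result, is false. We then treat arbitrary strongly convex $r$, using $\tO(\min\{\kappa+\sqrt{\kappa d},\kappa^{3/2}\})$ queries, which is optimal up to logarithms for $\kappa\ge d$. As a consequence, private convex optimization in every norm can be performed with the zeroth-order query complexity known for $\ell_2$.
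\end{abstract}

\section{Introduction}

Sampling problems often come with a geometry other than the Euclidean one. An important example is the regularized exponential mechanism for private optimization \cite{GLL22,GLLSTb}, which asks for a sample from
\begin{equation}\label{eq:target}
\dd\pi(x)\propto\exp(-F(x)-r(x))\1_\X(x)\,\dd x .
\end{equation}
The regularizer $r$ is known and $\mu$-strongly convex in some norm. The convex function $F$ is an average of losses $f_i$ that are $G$-Lipschitz in that norm, and we pay for evaluating them. Put $\kappa:=G^2/\mu$ and assume $\kappa\ge1$. In the Euclidean norm, $\tO(\kappa)$ evaluations suffice \cite{GLL22}. Handling other norms by comparison with $\ell_2$ loses a factor as large as $d$, and \cite{GLLSTb} asked for samplers that work directly in the given norm.

\paragraph{The proximal LLT sampler.}
Gopi, Lee, Liu, Shen and Tian \cite{GLLSTa} gave such a sampler when $r=\alpha\psi$, where $\psi$ is a $\frac1\eta$-strongly convex \emph{log-Laplace transform} (LLT) and $\alpha=\eta\mu$. Their main theorem gives total variation error $\delta$ from a $\beta$-warm start using $O(\alpha^{-2}\log\frac\beta\delta)$ queries, provided $\frac1\alpha$ exceeds $\kappa$ by a logarithmic factor. Gu, Shi and Tian \cite{GST26} improved the mixing time to $O(\alpha^{-1}\log\frac\beta\delta)$.

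\paragraph{Warm starts.}
The factor $\log\beta$ is a polynomial overhead. The natural start $\propto e^{-r}$ can have $\chi^2$ divergence $e^{\Omega(\kappa)}$ from $\pi$, and then the bound of \cite{GST26} is quadratic in $\kappa$. Both papers ask whether an analysis in KL divergence can replace $\log\beta$ by $\log\log\beta$. Their motivation is that this would give near-optimal query complexities for private optimization in $\ell_p$ norms without assuming a warm start.

\paragraph{Our approach.}
We measure progress by the Bregman transport cost
\begin{equation}\label{eq:W}
W(\nu,\rho):=\inf_{U\sim\nu,\;X\sim\rho}\E\,B_\psi(U,X),\qquad B_\psi(u,x):=\psi(u)-\psi(x)-\ip{\nabla\psi(x)}{u-x},
\end{equation}
where the infimum is over couplings. Although the KL divergence need not contract, $W(\pi,\cdot)$ does, and it bounds the KL divergence one step later.

\subsection{Our results}

\paragraph{Mixing from any start.}
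Theorem~\ref{thm:mix} shows that for every initial law $\rho_0$, the law $\rho_T$ of the sampler after $T$ steps satisfies
\[
\KL{\rho_T}{\pi}\le\frac{\alpha\,W(\pi,\rho_0)}{(1+\alpha)^T-1}.
\]
For $\rho_0\propto e^{-r}\1_\X$ the numerator is at most $2\kappa$. So for $\alpha\le1$, $O(\frac1\alpha\log\frac{\kappa}\delta)$ steps suffice, with no dependence on warmness, dimension or diameter.

Theorem~\ref{thm:lower} shows that the rate $1+\alpha$ is sharp. It also answers the question above negatively: some $\beta$-warm starts need $\Omega(\frac1\alpha\log\beta)$ steps, and entropy contraction can fail even under a mirror log-Sobolev inequality. A $\log\log\beta$ bound does hold when $B_\psi$ is symmetric up to a polynomial factor (Lemma~\ref{lem:starts}).

\paragraph{Query complexity.}
For LLT regularizers, Theorem~\ref{thm:llt} uses
\[
\tO\big(\kappa+\sqrt{\kappa/(\eta\mu)}\big)
\]
queries, with no warm start and no restriction on $\eta$. For the choice $\frac1\eta=\tO(G^2)$ made in applications, this is $\tO(\kappa)$. In every norm, $\Omega(\kappa)$ queries are necessary (Proposition~\ref{prop:lb}).

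\paragraph{Arbitrary regularizers.}
Theorem~\ref{thm:general} drops the LLT assumption. For every norm and every continuous $\mu$-strongly convex $r$, it samples from \eqref{eq:target} using
\[
\tO\big(\min\{\kappa+\sqrt{\kappa d},\;\kappa^{3/2}\}\big)
\]
queries. This settles the query complexity up to logarithms when $\kappa\ge d$. When $\kappa\ll d$ a gap remains, which we do not close.

\paragraph{Private convex optimization.}
The risk bounds of \cite{GLLSTb} are nontrivial only when $\kappa=\Omega(d)$. Corollary~\ref{cor:dp} attains them in every norm, with $\tO(n^2\eps^2)$ queries for empirical risk and $\tO(\min\{n^2\eps^2,nd\})$ for population risk. For $\ell_p$ with $p\in[1,2)$, these complexities were known only given a warm start \cite{GST26}.

As in the main theorems of \cite{GLLSTa}, we count queries to the losses. We make no claim about the running time of steps that involve only $r$ and $\X$.

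\subsection{Our techniques}

One step of the sampler draws $Y$ from an exponential family $\D_X$ indexed by the current point $X$, and then resamples $X$ from the posterior. We couple $X$ with a reference point $U\sim\pi$ and expand the relative entropy of the pair $(U,Y)$ by the chain rule in both orders. Conditioning on $U$ bounds it above by $\E B_\psi(U,X)$, because KL divergence in an exponential family is a Bregman divergence. Conditioning on $Y$ bounds it below by $1+\alpha$ times the new transport cost, by a transport inequality for the posterior. The Bregman divergence is asymmetric, but its arguments appear in the same order in the two bounds.

For general $r$, we show that $Nr$ is within an additive $\tO(d)$ of an LLT on most of the domain. Taking $N=\tO(d)$ makes the error in $r$ a constant, which rejection sampling removes. When $N\gg\kappa$ the steps are short, and only a fraction $\tO(\sqrt{\kappa/N})$ of them need a query. For the $\kappa^{3/2}$ bound, we join many query-free steps into one Metropolis proposal, and anneal.

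\subsection{Prior work}

\paragraph{Proximal sampling.}
The Euclidean proximal sampler is due to \cite{LST21}. Convergence bounds in $W_2$ and KL divergence for it appear in \cite{LST21,CCSW22}. The $\chi^2$ bound of \cite{GST26} needs only a Poincar\'e inequality, so it also covers nonconvex targets that we do not treat. We borrow from that paper the observation that integer multiples of an LLT are LLTs. For uniform distributions on polytopes, \cite{GSTY26} observe that the log barrier is an LLT and generate warm starts by cooling. Our inner loop is an instance of the Poisson rejection sampler described in \cite{CCDR26}, and plays the role of the inner loops in \cite{GLL22,GLLSTa}.

\paragraph{Bregman transport.}
The transport inequality we use is due to Bobkov and Ledoux \cite{BL00}; see also \cite{Cor17}. Ahn and Chewi \cite{AC21} used the cost \eqref{eq:W} to analyze the mirror Langevin algorithm. The analog of Theorem~\ref{thm:mix} for the continuous-time mirror Langevin diffusion appears in \cite{CCRZ26}, where it is proved by differentiating along the flow. Our one-step inequality has the same form as the three-point inequality for the Bregman proximal point method \cite{CT93}.

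\section{Preliminaries}

\paragraph{Notation.}
Throughout, $\X\subset\R^d$ is a convex body (compact and convex, with nonempty interior), and $\|\cdot\|$ is a norm with dual $\|\cdot\|_*$. Lipschitzness and strong convexity refer to $\|\cdot\|$. A differentiable $\varphi$ is \emph{$\eta$-smooth} if $|\varphi(y+w)-\varphi(y)-\ip{\nabla\varphi(y)}{w}|\le\frac\eta2\|w\|_*^2$ for all $y,w$. We write $\osc_\X f:=\max_\X f-\min_\X f$, and $\clip_b$ for projection onto $[-b,b]$. The notation $\tO$ hides logarithmic factors.

\paragraph{Probability.}
A law $\rho$ is \emph{$\beta$-warm} for $\pi$ if $\rho\le\beta\pi$. We use the chain rule, convexity and data processing for KL divergence, Pinsker's inequality, and the variational bound
\begin{equation}\label{eq:DV}
\E_\nu g\le\KL\nu\gamma+\log\E_\gamma e^g .
\end{equation}
For nonzero finite measures $p,q$ with masses $|p|,|q|$, the triangle inequality gives
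\begin{equation}\label{eq:normalize}
\Big\|\frac p{|p|}-\frac q{|q|}\Big\|_{\mathrm{TV}}\le\frac1{|q|}\int|\dd p-\dd q| .
\end{equation}

\paragraph{Log-Laplace transform.}
We call $\psi$ an \emph{LLT on $\X$} if $\psi(x)=\log\int e^{\ip xy}\dd m(y)$ for a Borel measure $m$ on $\R^d$, and $\psi$ is finite on a neighborhood of $\X$. When $\dd m=e^{-\varphi}\dd y$, it is the LLT of $\varphi$. Near $\X$, $\psi$ is convex and infinitely differentiable, and $\nabla\psi(x)$ is the mean of
\[
\dd\D_x(y):=\exp(\ip xy-\psi(x))\,\dd m(y).
\]
As observed in \cite{GLLSTa}, it follows that
\begin{equation}\label{eq:klbreg}
\KL{\D_x}{\D_u}=\E_{y\sim\D_x}[\ip{x-u}y-\psi(x)+\psi(u)]=B_\psi(u,x).
\end{equation}
For a positive integer $\tau$, $\tau\psi$ is the LLT of the $\tau$-fold convolution of $m$.

\paragraph{Optimal transport.}
For $c>0$, a pair $(f,g)$ of continuous functions on $\X$ is \emph{$c$-admissible} if $g(u)-f(x)\le cB_\psi(u,x)$ for all $u,x\in\X$. Since $B_\psi$ is continuous and $\X$ is compact, Kantorovich duality gives
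\begin{equation}\label{eq:dual}
c\,W(\nu,\rho)=\sup\{\E_\nu g-\E_\rho f:\ (f,g)\text{ is $c$-admissible}\}.
\end{equation}

\section{Properties of the LLT}

The two lemmas in this section are known. We include proofs because we need them for functions with little regularity and for constrained domains.

\begin{lemma}[Duality; cf.\ Lemma 5 of \cite{GLLSTa}]\label{lem:duality}
Let $\varphi:\R^d\to\R$ be $\eta$-smooth, with LLT $\psi$ finite near $\X$. Then $B_\psi(u,x)\ge\frac1{2\eta}\|u-x\|^2$ on $\X$; that is, $\psi$ is $\frac1\eta$-strongly convex.
\end{lemma}
\begin{proof}
Let $Y\sim\D_x$, which has all moments, and let $Q_w$ be the law of $Y+w$. Then
\[
0\le\KL{Q_w}{\D_x}=\E[\varphi(Y+w)-\varphi(Y)]-\ip xw\le\ip{\E\nabla\varphi(Y)-x}{w}+\tfrac\eta2\|w\|_*^2 .
\]
As this holds for all $w$, the linear term vanishes. By \eqref{eq:DV},
\[
\psi(u)-\psi(x)=\log\E e^{\ip{u-x}Y}\ge\ip{u-x}{\nabla\psi(x)+w}-\tfrac\eta2\|w\|_*^2 .
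\]
Maximizing over $w$ gives the claim.
\end{proof}

\begin{lemma}[Transport and concentration; cf.\ \cite{BL00}]\label{lem:transport}
Let $\psi$ be an LLT on $\X$, let $c>0$, and let $\gamma\propto e^{-V}\1_\X$, where $V-c\psi$ is convex and continuous.
\begin{enumerate}
\item For every $c$-admissible $(f,g)$, $\log\E_\gamma e^g\le\E_\gamma f$. Hence $c\,W(\nu,\gamma)\le\KL\nu\gamma$ for all $\nu$.
\item If $\psi$ is $\frac1\eta$-strongly convex and $h$ is $G$-Lipschitz, then $\log\E_\gamma e^{\lambda(h-\E_\gamma h)}\le\frac{\lambda^2\eta G^2}{2c}$ for all $\lambda\in\R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t\in(0,1)$, $x,u\in\X$ and $z=(1-t)x+tu$. Convexity of $V-c\psi$ gives
\begin{align*}
(1-t)V(x)+tV(u)-V(z)&\ge c\big((1-t)\psi(x)+t\psi(u)-\psi(z)\big)\\
&=c\big(tB_\psi(u,x)-B_\psi(z,x)\big)\ge t(g(u)-f(x))-Ct^2 .
\end{align*}
Here $C$ does not depend on $t,x,u$, because $\nabla^2\psi$ is bounded on $\X$. Equivalently,
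\[
e^{Ct^2-V(z)}\ge\big(e^{-V(x)-\frac t{1-t}f(x)}\big)^{1-t}\big(e^{-V(u)+g(u)}\big)^t .
\]
The Pr\'ekopa--Leindler inequality and then Jensen's inequality yield
\[
e^{Ct^2}\ge\big(\E_\gamma e^{-\frac t{1-t}f}\big)^{1-t}(\E_\gamma e^g)^t\ge e^{-t\E_\gamma f}(\E_\gamma e^g)^t .
\]
Take logarithms, divide by $t$, and let $t\to0$. The transport inequality then follows from \eqref{eq:DV} and \eqref{eq:dual}. For the second part, the pair $f=\lambda h$, $g=\lambda h-\frac{\lambda^2\eta G^2}{2c}$ is $c$-admissible, since $|\lambda|Gs\le\frac{\lambda^2\eta G^2}{2c}+\frac{cs^2}{2\eta}$ for all $s$.
\end{proof}

\section{Proximal LLT sampler}\label{sec:sampler}

\begin{problem}\label{prob}
Let $r:\X\to\R$ be continuous and $\mu$-strongly convex. Let $F=\E_{i\sim\I}f_i$ be convex, where each $f_i:\X\to\R$ is $G$-Lipschitz. Enlarging $G$ if needed, assume $\kappa:=G^2/\mu\ge1$. The algorithm knows $\X$, $r$, $G$, $\mu$ and the norm. A \emph{query} either draws $i\sim\I$ or evaluates a drawn $f_i$ at a point. The goal is to sample from $\pi$ in \eqref{eq:target} within total variation $\delta\in(0,\frac12)$.

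In the \emph{LLT case}, $r=\alpha\psi$, where $\psi$ is a $\frac1\eta$-strongly convex LLT on $\X$ and $\alpha=\eta\mu$.
\end{problem}

By Lemma~\ref{lem:duality}, the LLT case contains Problem 1 of \cite{GLLSTa}. For $\pi\propto e^{-F-\alpha\psi}\1_\X$, let $\hat\pi$ be the law of $(X,Y)$ with $X\sim\pi$ and $Y\sim\D_X$. Define
\[
\dd\gamma_y(x)\propto\exp\big(\ip xy-(1+\alpha)\psi(x)\big)\1_\X(x)\,\dd x,\qquad\dd\pi_y\propto e^{-F}\dd\gamma_y .
\]
Under $\hat\pi$, the law of $X$ given $Y=y$ is $\pi_y$. Algorithm~\ref{alg:outer} is the Gibbs sampler for $\hat\pi$. We write $\mathsf P$ for its transition kernel on $\X$, which is reversible for $\pi$, and $\rho_k:=\rho_0\mathsf P^k$. We also put $\pi^{(s)}\propto e^{-sF-\alpha\psi}\1_\X$, so that sampling from $\pi^{(0)}$ needs no queries.

\begin{algorithm}[ht]
\caption{The alternating sampler of \cite{GLLSTa}}\label{alg:outer}
\begin{algorithmic}[1]
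\State Draw $x_0\sim\rho_0$.
\For{$k=1,\dots,T$}
\State Draw $y_k\sim\D_{x_{k-1}}$, and then $x_k\sim\pi_{y_k}$.
\EndFor
\State \Return $x_T$
\end{algorithmic}
\end{algorithm}

\subsection{Sampling from the $x$-conditional distribution}

We use the following \emph{Poisson coin} (see \cite{CCDR26}). Given i.i.d.\ variables $\xi_j\in[-b,b]$, draw $J\sim\mathrm{Poisson}(2b)$ and succeed with probability $\prod_{j\le J}\frac{b+\xi_j}{2b}$. The coin uses $2b$ variables in expectation, and its overall success probability is $\exp(\E\xi_1-b)$.

\begin{algorithm}[ht]
\caption{Inner loop, with parameter $b\in(0,1]$}\label{alg:inner}
\begin{algorithmic}[1]
\State Draw $z\sim\gamma_y$.
\Repeat
\State Draw $x\sim\gamma_y$.
\State Flip the Poisson coin with $\xi_j=\clip_b(f_{i_j}(z)-f_{i_j}(x))$, for fresh indices $i_j\sim\I$.
\Until{the coin succeeds}
\State \Return $x$
\end{algorithmic}
\end{algorithm}

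\begin{proposition}\label{prop:inner}
In the LLT case of Problem~\ref{prob}, let $\ell\ge1$ and suppose $b:=2\sqrt{\alpha\kappa\ell}\le1$. For every $y$, Algorithm~\ref{alg:inner} makes $O(b)$ queries in expectation, and its output is within total variation $15e^{-\ell}$ of $\pi_y$.
\end{proposition}
\begin{proof}
Write $\Delta:=f_i(z)-f_i(x)$, $H:=\E_i\Delta=F(z)-F(x)$, and $h:=\E_i\clip_b\Delta$. A round succeeds with probability $e^{h-b}\ge e^{-2}$ and makes $O(b)$ queries in expectation. Wald's identity gives the query bound.

Given $z$, the output has law proportional to $e^h\gamma_y$, while $\pi_y\propto e^H\gamma_y$. We have $|h|\le b$ and $|H-h|\le\E_i(|\Delta|-b)_+$. By \eqref{eq:normalize} and Jensen's inequality, the error is at most
\[
e^b\,\E|e^H-e^h|\le e^{2b}\,\E\big[e^{(|\Delta|-b)_+}-1\big]\le e^2\,\E e^{\lambda(|\Delta|-b)}\quad\text{for all }\lambda\ge1,
\]
where $x,z\sim\gamma_y$ and $i\sim\I$ are independent. Since $\eta G^2=\alpha\kappa$, Lemma~\ref{lem:transport} with $c=1$, applied for each fixed $i$, gives $\E e^{\lambda|\Delta|}\le2e^{\lambda^2\alpha\kappa}$. The choice $\lambda=\frac b{2\alpha\kappa}=\frac{2\ell}{b}\ge1$ bounds the error by $2e^{2-\ell}\le15e^{-\ell}$.
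\end{proof}

\subsection{Analysis of Algorithm~\ref{alg:outer}}

The next two results involve no norm, and no assumption on the measure defining $\psi$.

\begin{proposition}[Three-point inequality]\label{prop:three}
Let $\psi$ be an LLT on $\X$, let $\alpha\ge0$, let $F$ be convex and continuous, and let $\pi\propto e^{-F-\alpha\psi}\1_\X$. For all laws $\nu,\rho$ on $\X$,
\[
\KL{\rho\mathsf P}\pi+(1+\alpha)W(\nu,\rho\mathsf P)\le\KL\nu\pi+W(\nu,\rho).
\]
\end{proposition}
\begin{proof}
Let $(U,X)$ be any coupling of $\nu$ and $\rho$. Given $(U,X)$, draw $Y\sim\D_X$. Let $Q$ be the law of $(U,Y)$. We expand $\KL Q{\hat\pi}$ in two ways.

First condition on $U$. The conditional law $Q_{Y|U}$ is the mixture $\E[\D_X\mid U]$. By convexity of KL divergence and \eqref{eq:klbreg},
\begin{equation}\label{eq:up}
\KL Q{\hat\pi}=\KL\nu\pi+\E\,\KL{Q_{Y|U}}{\D_U}\le\KL\nu\pi+\E B_\psi(U,X).
\end{equation}
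Next condition on $Y$:
\begin{equation}\label{eq:down}
\KL Q{\hat\pi}=\KL{Q_Y}{\hat\pi_Y}+\E\,\KL{Q_{U|Y}}{\pi_Y},
\end{equation}
where $Q_Y$ and $\hat\pi_Y$ are the second marginals. The kernel $y\mapsto\pi_y$ maps these marginals to $\rho\mathsf P$ and $\pi$. By data processing, the first term is at least $\KL{\rho\mathsf P}\pi$.

For the second term, let $(f,g)$ be $(1+\alpha)$-admissible. Every $\pi_y$ satisfies the hypothesis of Lemma~\ref{lem:transport} with $c=1+\alpha$. Together with \eqref{eq:DV}, this gives
\[
\KL{Q_{U|Y}}{\pi_Y}\ge\E[g(U)\mid Y]-\E_{\pi_Y}f .
\]
The right side has expectation $\E_\nu g-\E_{\rho\mathsf P}f$. By \eqref{eq:dual}, the second term of \eqref{eq:down} is therefore at least $(1+\alpha)W(\nu,\rho\mathsf P)$. Compare with \eqref{eq:up} and take the infimum over couplings.
\end{proof}

\begin{theorem}\label{thm:mix}
In the setting of Proposition~\ref{prop:three}, for every initial law $\rho_0$ on $\X$ and every $T\ge1$,
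\[
W(\pi,\rho_T)\le\frac{W(\pi,\rho_0)}{(1+\alpha)^T},\qquad\KL{\rho_T}\pi\le\frac{\alpha\,W(\pi,\rho_0)}{(1+\alpha)^T-1}.
\]
For $\alpha=0$ the second bound is read as $W(\pi,\rho_0)/T$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:three} with $\nu=\pi$ and $\rho=\rho_k$, multiply by $(1+\alpha)^k$, and sum:
\[
\sum_{k=0}^{T-1}(1+\alpha)^k\KL{\rho_{k+1}}\pi+(1+\alpha)^TW(\pi,\rho_T)\le W(\pi,\rho_0).
\]
By data processing, each divergence in the sum is at least $\KL{\rho_T}\pi$.
\end{proof}

\begin{lemma}[Initialization]\label{lem:starts}
In the LLT case of Problem~\ref{prob}, the following hold.
\begin{enumerate}
\item If $\rho_0=\pi^{(0)}$, then $\alpha W(\pi,\rho_0)\le2\kappa$.
\item If $\rho_0$ is the point mass at the minimizer of $r$, then $\alpha W(\pi,\rho_0)\le\osc_\X r$.
\item If $B_\psi(u,x)\le S\,B_\psi(x,u)$ on $\X$ and $\rho_0$ is $\beta$-warm, then $\alpha W(\pi,\rho_0)\le S\log\beta$. So for $\alpha\le1$, total variation $\delta$ is reached in $O(\frac1\alpha\log\frac{2+S\log\beta}\delta)$ steps.
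\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, let $w=W(\pi,\pi^{(0)})$. By Lemma~\ref{lem:transport}, Jensen's inequality, and strong convexity of $\psi$,
\[
\alpha w\le\KL\pi{\pi^{(0)}}=-\E_\pi F-\log\E_{\pi^{(0)}}e^{-F}\le\E_{\pi^{(0)}}F-\E_\pi F\le G\sqrt{2\eta w}.
\]
Thus $\alpha w\le2\eta G^2/\alpha=2\kappa$. For the second, first-order optimality at the minimizer $x_0$ gives $B_\psi(u,x_0)\le\psi(u)-\psi(x_0)$. For the third, Lemma~\ref{lem:transport} gives $\alpha W(\pi,\rho_0)\le S\alpha W(\rho_0,\pi)\le S\,\KL{\rho_0}\pi$.
\end{proof}

\begin{theorem}\label{thm:llt}
In the LLT case of Problem~\ref{prob}, let $L:=\log\frac{2\kappa}{\delta\min\{1,\eta\mu\}}$. One can sample within total variation $\delta$ of $\pi$, with no warm start, using an expected number of queries
\[
O\Big(\kappa L^2+\sqrt{\frac{\kappa}{\eta\mu}}\,L^{3/2}\Big).
\]
\end{theorem}
\begin{proof}
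Let $\alpha_0$ be the given value of $\eta\mu$, and let $\ell=CL$ for a large constant $C$. Replace $(\psi,\eta)$ by $(\tau\psi,\eta/\tau)$, where $\tau=\lceil4\alpha_0\kappa\ell\rceil$. This leaves $r$ unchanged, and the new $\alpha=\alpha_0/\tau$ satisfies
\[
4\kappa\ell\le\tfrac1\alpha\le4\kappa\ell+\tfrac1{\alpha_0}.
\]
Run Algorithm~\ref{alg:outer} from $\pi^{(0)}$ for $T=\lceil\frac2\alpha\log(1+4\kappa/\delta^2)\rceil=O(L/\alpha)$ steps. Since $1+\alpha\ge e^{\alpha/2}$, Theorem~\ref{thm:mix} and Lemma~\ref{lem:starts} give $\KL{\rho_T}\pi\le\delta^2/2$. Hence $\TV{\rho_T}\pi\le\delta/2$.

Now implement each draw from $\pi_y$ by Algorithm~\ref{alg:inner}. By Proposition~\ref{prop:inner} this adds error at most $15Te^{-\ell}$, which is below $\delta/2$ for large $C$. The expected number of queries is $O(T\sqrt{\alpha\kappa\ell})=O(L^{3/2}\sqrt{\kappa/\alpha})$, and the upper bound on $\frac1\alpha$ completes the proof.
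\end{proof}

\section{Applications}

\subsection{Arbitrary regularizers}

Composing the Fenchel and log-Laplace transforms to build regularizers was proposed in \cite{GLLSTa}. We show that, at a suitable scale, this composition nearly returns the regularizer it started from.

\begin{lemma}\label{lem:approx}
In the setting of Problem~\ref{prob}, there are a convex body $\X'\subseteq\X$, a number $1\le N=O(d\log\frac{2\kappa d}\delta)$, and an $N\mu$-strongly convex LLT $\psi$ on $\X'$, none depending on $F$, such that
\[
\pi(\X')\ge1-\tfrac\delta2,\qquad\osc_{\X'}\big(\tfrac1N\psi-r\big)\le1 .
\]
\end{lemma}
\begin{proof}
\emph{The domain.} Let $V=F+r$, let $x^\star$ minimize $r$, and normalize $r(x^\star)=0$. Strong convexity gives $G\|x-x^\star\|\le\sqrt{2\kappa r(x)}$. If $r(x)\ge8\kappa$, then
\[
V(x)-V\big(\tfrac{x+x^\star}2\big)\ge\tfrac12r(x)-\tfrac12\sqrt{2\kappa r(x)}\ge\tfrac14r(x).
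\]
Put $\Lambda:=8\kappa+4d+4\log\frac4\delta$, and consider the convex body $\K:=\{x\in\X:r(x)\le\Lambda\}$. The change of variables $x\mapsto\frac{x+x^\star}2$ gives $\pi(\X\setminus\K)\le2^de^{-\Lambda/4}\le\frac\delta4$. Also $\osc_\K V\le\Lambda+2\sqrt{2\kappa\Lambda}\le2\Lambda$.

Translate so that $\K$ has centroid $0$. Then $-\K\subseteq d\K$, by the classical Minkowski--Radon bound. Let $\eps:=\frac\delta{12\Lambda}$ and $\X':=(1-\eps)\K$. By convexity, $V((1-\eps)x)\le V(x)+2\eps\Lambda$ on $\K$. Therefore
\[
\pi(\X')\ge(1-\eps)^de^{-2\eps\Lambda}\pi(\K)\ge(1-3\eps\Lambda)\big(1-\tfrac\delta4\big)\ge1-\tfrac\delta2 .
\]

\emph{The transform.} For $N\ge1$, let $\varphi(y):=\max_{u\in\K}\{\ip uy-Nr(u)\}$. As the conjugate of an $N\mu$-strongly convex function, $\varphi$ is $\frac1{N\mu}$-smooth \cite{KST09}. Its LLT $\psi$ satisfies
\[
\psi(x)-Nr(x)=\log\int e^{-\Phi_x(y)}\dd y,\qquad\Phi_x(y):=\max_{u\in\K}\{\ip{u-x}y-N(r(u)-r(x))\}.
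\]
Let $h(y):=\max_{u\in\K}\ip uy$ and $Z:=\int e^{-h}\in(0,\infty)$. Fix $x\in\X'$.

For $w\in\K$ we have $x+\eps w\in\K$. By convexity, the point $u=x+\frac\eps{N\Lambda}w$ satisfies $N(r(u)-r(x))\le1$. Hence $\Phi_x\ge\frac\eps{N\Lambda}h-1$.

In the other direction, $x$ is interior to $\K$, so $r$ has a subgradient $g$ at $x$. Then
\[
\Phi_x(Ng+y)\le h(y)-\ip xy\le(d+1)h(y).
\]
Since $h$ is positively homogeneous, the two bounds give
\[
(d+1)^{-d}Z\le\int e^{-\Phi_x}\le e\,(N\Lambda/\eps)^dZ .
\]
The upper bound with $\eps/2$ in place of $\eps$ shows that $\psi$ is finite near $\X'$. So $\psi$ is $N\mu$-strongly convex by Lemma~\ref{lem:duality}. Finally, $\osc_{\X'}(\psi-Nr)\le1+d\log\frac{(d+1)N\Lambda}\eps$. This is at most $N$ when $N=Cd\log\frac{2\kappa d}\delta$ for a large constant $C$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $L:=\log\frac{2\kappa d}\delta$. For every norm and every $r$, Problem~\ref{prob} can be solved, with no warm start, using an expected number of queries
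\[
O\big(\min\{(\kappa+\sqrt{\kappa d})L^2,\;\kappa^{3/2}L^3\}\big).
\]
\end{theorem}
\begin{proof}
Take $\X',N,\psi$ from Lemma~\ref{lem:approx}. The density $\pi'\propto e^{-F-\psi/N}\1_{\X'}$ is in the LLT case, with the same $\kappa$ and with $\eta\mu=\frac1N$. Sample it within total variation $\frac\delta{4e}$. Theorem~\ref{thm:llt} does this within the first bound, and Proposition~\ref{prop:anneal} in Appendix~\ref{app:anneal} does it within the second.

Accept the sample $x$ with probability
\[
w(x):=\exp\Big(\tfrac1N\psi(x)-r(x)-\max_{\X'}\big(\tfrac1N\psi-r\big)\Big)\in[\tfrac1e,1],
\]
and otherwise start again. The test needs no queries, and the expected number of attempts is at most $e$. The measure $w\pi'$ is proportional to $\pi$ restricted to $\X'$. By \eqref{eq:normalize}, the output is within $\frac\delta2$ of $\pi(\cdot\mid\X')$, and hence within $\delta$ of $\pi$.
\end{proof}

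\subsection{Zeroth-order private convex optimization}

Let $s_1,\dots,s_n$ be i.i.d.\ samples, and let each loss $f(\cdot;s)$ be convex and $G$-Lipschitz on $\X$. Write $F_{\mathrm{erm}}:=\frac1n\sum_if(\cdot;s_i)$ and $F_{\mathrm{sco}}:=\E_sf(\cdot;s)$. Let $r$ be continuous and $1$-strongly convex, with $\osc_\X r\le R$. For $\eps\in(0,1)$ and $\delta\in(0,\frac14)$, put
\[
K_{\mathrm{erm}}:=\frac{n^2\eps^2}{\log(1/\delta)},\qquad K_{\mathrm{sco}}:=\min\{K_{\mathrm{erm}},nd\}.
\]
Below, $K$ is $K_{\mathrm{erm}}$ or $K_{\mathrm{sco}}$, and excess risk refers to $F_{\mathrm{erm}}$ or $F_{\mathrm{sco}}$ accordingly.

\begin{proposition}[\cite{GLL22,GLLSTb}; see Proposition 3 of \cite{GLLSTa}]\label{prop:dp}
There are data-independent $k,\lambda>0$ with $kG^2/\lambda=\Theta(K)$ such that a sample from the density proportional to $\exp(-k(F_{\mathrm{erm}}+\lambda r))\1_\X$ is $(\eps,\delta)$-differentially private and has expected excess risk $O(G\sqrt{Rd/K})$.
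\end{proposition}

\begin{corollary}\label{cor:dp}
In every norm, there is an $(\eps,\delta)$-differentially private algorithm with expected excess risk $O(G\sqrt{Rd/K})$ that makes $O(K\log^2\frac n\delta)$ value queries in expectation.
\end{corollary}
\begin{proof}
The diameter of $\X$ is at most $\sqrt{8R}$, so if $K\le d$ we may return a fixed point. Otherwise $d<K\le n^2$. Use Proposition~\ref{prop:dp} with privacy parameters $(\eps,\frac\delta2)$. The resulting instance of Problem~\ref{prob} has $\kappa=\max\{1,(kG)^2/(k\lambda)\}=\Theta(K)$. Apply Theorem~\ref{thm:general} with accuracy $\delta'=\frac\delta{8n}$. The sampling error adds at most $(1+e^\eps)\delta'\le\frac\delta2$ to the privacy parameter, and at most $\delta'G\sqrt{8R}\le G\sqrt{Rd/K}$ to the risk.
\end{proof}

For $\ell_p$ and Schatten-$p$ norms with $p\in[1,2]$, on a domain of diameter $D$, one can take $R=O(D^2\min\{\frac1{p-1},\log 2d\})$. Corollary~\ref{cor:dp} then has the risk bounds of Theorem 2 of \cite{GLLSTa} and its Schatten analog, without the warm start assumed there. For $\ell_p$, the lower bound in Appendix A of \cite{GLLSTa} shows that this tradeoff between risk and queries is optimal up to logarithmic factors.

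\section{Conclusion}

Two questions remain. The first is whether $\tO(\kappa)$ queries suffice for every regularizer when $\kappa\ll d$. We have shown this only for LLT regularizers with $\frac1\eta=\tO(G^2)$. The second, already raised in \cite{GLLSTa}, is to find fast implementations of the query-free steps. Proposition~\ref{prop:three} may help there, since it allows any measure $m$, including discrete ones.

\appendix

\section{Information-theoretic lower bound}

Related lower bounds for $\ell_2$ and $\ell_p$ appear in \cite{GLL22,GLLSTa}. The following two-point argument covers all norms.

\begin{proposition}\label{prop:lb}
For every norm on $\R^d$, every $\eta,\mu>0$ and every $\kappa\ge4$, solving the LLT case of Problem~\ref{prob} with $\delta=\frac1{10}$ requires $\Omega(\kappa)$ expected queries in the worst case.
\end{proposition}
\begin{proof}
Let $c:=\max_{\|x\|_2=1}\|x\|=\max_{\|v\|_*=1}\|v\|_2$, and let $v$ attain the second maximum. The function $r(x)=\frac{\mu c^2}2\|x\|_2^2$ is $\mu$-strongly convex, and each positive multiple of it is the LLT of a Gaussian. Let $f_i(x)=iG\ip vx$ for $i\in\{\pm1\}$, where $\I$ has mean $\pm\kappa^{-1/2}$.

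On $\R^d$, the statistic $\sqrt\mu\ip vx$ would have law $\mathcal N(\mp1,1)$ under $\pi$. So when $\X$ is a large ball, the two targets are at total variation at least $0.6$, and the two output laws are at total variation at least $0.4$. The KL divergence between the two laws of an index is at most $3/\kappa$. If the algorithm draws $Q$ indices in expectation on the first instance, the chain rule and Pinsker's inequality give $3Q/\kappa\ge2(0.4)^2$.
\end{proof}

\section{Lower bounds on the mixing time}

\begin{theorem}\label{thm:lower}
Fix $\alpha\in(0,1]$ and $\eps\in(0,1)$. Each of the following occurs in some one-dimensional instance of Theorem~\ref{thm:mix} in which $\psi:\R\to\R$ is the LLT of a smooth convex $\varphi:\R\to\R$.
\begin{enumerate}
\item Given $\beta\ge36^6$: $F=0$, $\rho_0$ is $\beta$-warm, and $\TV{\rho_k}\pi\ge\frac14$ for all $k\le\frac{\log\beta}{24\alpha}$.
\item Given $M$ large enough in terms of $\alpha,\eps$: $F=0$, $W(\pi,\rho_0)\le M$, and $\TV{\rho_k}\pi\ge\frac14$ for all $k\le\frac{(1-\eps)\log M}{\log(1+\alpha)}$.
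\item Given $k\ge1$: $0<\KL{\rho_0}\pi<\infty$ and $\KL{\rho_k}\pi\ge(1-\eps)\KL{\rho_0}\pi$, although $\pi$ satisfies the mirror log-Sobolev inequality $\Ent_\pi(g^2)\le\frac4\alpha\E_\pi[(g')^2/\psi'']$ for all smooth $g$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first use the log barrier, and smooth it at the end. For real $n\ge2$, let $\dd m=|y|^{n-1}\1_{y<0}\dd y$, so that $\psi(x)=\log\Gamma(n)-n\log x$. For $s<\frac12$ and $\theta\ge0$, set
\[
a=\alpha s,\qquad\X=[a,1],\qquad\Lambda=\log\tfrac1a,\qquad F(x)=\tfrac\theta2\log^2x .
\]
The function $F$ is convex on $\X$. Let $\rho_0$ be $\pi$ conditioned on $[s,2s]$.

\emph{The chain moves slowly.} Given $x_{k-1}$, the variable $S=-y_k$ is Gamma with shape $n$ and rate $x_{k-1}$. So $\E[1/S\mid x_{k-1}]=x_{k-1}/(n-1)$. Let $p=(1+\alpha)n+\theta\Lambda$. Given $S$, the density of $x_k$ is proportional to $x^pe^{-Sx}\cdot x^{-\theta\Lambda}e^{-F(x)}$, and the last factor $x^{-\theta\Lambda}e^{-F(x)}$ is nonincreasing on $\X$. Hence the ratio of the density of $t=x_k-a$ to $t^pe^{-St}$ is nonincreasing on $(0,\infty)$. It follows that $\E[x_k\mid S]\le a+(p+1)/S$. With $\lambda:=\frac{p+1}{n-1}\ge1+\alpha$, we get $\E x_k+s\le\lambda(\E x_{k-1}+s)$, and so
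\begin{equation}\label{eq:slow}
\E x_k\le3s\lambda^k .
\end{equation}
If $\theta=0$, the density of $\pi$ is increasing, so $\pi([\frac12,1])\ge\frac12$. Markov's inequality then gives
\begin{equation}\label{eq:far}
\TV{\rho_k}\pi\ge\tfrac12-6s\lambda^k .
\end{equation}

\emph{Part 1.} Take $\theta=0$, $n=1+\frac1\alpha$ and $s=\beta^{-1/3}$. Then $\pi\propto x^{1+\alpha}$, so $\pi([s,2s])\ge3s^3$ and $\rho_0$ is $\frac\beta3$-warm. Also $\lambda=1+3\alpha+\alpha^2\le e^{4\alpha}$. For $k\le\frac{\log\beta}{24\alpha}$, the right side of \eqref{eq:far} is at least $\frac12-6\beta^{-1/6}\ge\frac13$.

\emph{Part 2.} Take $\theta=0$, fix $n$ so large that $(1-\frac\eps2)\log\lambda\le\log(1+\alpha)$, and let $s=3n/M$. For $u\in\X$, $x\in[s,2s]$ and large $M$,
\[
B_\psi(u,x)=n\big(\tfrac ux-1-\log\tfrac ux\big)\le n\big(\tfrac1s+\log\tfrac2\alpha\big)\le\tfrac M2 .
\]
In the stated range of $k$, $s\lambda^k\le3nM^{-\eps/2}$. So the right side of \eqref{eq:far} is at least $\frac13$ for large $M$.

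\emph{Part 3.} Take $n=2$ and $\theta=2\alpha$. Under $\pi$, the variable $t=-\log x$ has density proportional to $\exp(-(2\alpha+1)t-\alpha t^2)$ on $[0,\Lambda]$. The Bakry--\'Emery criterion \cite{BGL14} gives
\[
\Ent_\pi(g^2)\le\tfrac1\alpha\E_\pi[x^2(g')^2]=\tfrac2\alpha\E_\pi[(g')^2/\psi''] .
\]
Now let $s\to0$, and put $A=[a,a\Lambda^{k+1}]$. As $\lambda=O(\Lambda)$, \eqref{eq:slow} gives $\rho_k(A)\to1$. Both $\log\frac1{\pi(A)}$ and $\KL{\rho_0}\pi=\log\frac1{\pi([s,2s])}$ are $(1+o(1))\alpha\Lambda^2$. By data processing,
\[
\KL{\rho_k}\pi\ge\rho_k(A)\log\tfrac1{\pi(A)}-\log2=(1-o(1))\KL{\rho_0}\pi .
\]

\emph{Smoothing.} Keep $\X,F,\rho_0$ fixed, and replace $m$ by $m_j:=(m\1_{[-j,0]})*\mathcal N(0,\frac1j)$. Its density $e^{-\varphi_j}$ is logconcave by Pr\'ekopa's theorem, and $\varphi_j''\le j$ because it is a Gaussian mixture. Its LLT is
\[
\psi_j(x)=\log\int_{-j}^0e^{xy}\dd m(y)+\frac{x^2}{2j},
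\]
which is finite on $\R$. As $j\to\infty$, $\psi_j$ and its first two derivatives converge uniformly on $\X$ to those of $\psi$. So the densities of $\pi$ and of all $\pi_y$ change by factors that tend uniformly to $1$. The tilt of $m_j$ at $x$ is $\D_x$ conditioned on $[-j,0]$ and convolved with $\mathcal N(\frac xj,\frac1j)$, and it tends to $\D_x$ in total variation. By dominated convergence and induction, each $\rho_k$ converges in total variation.

Each estimate above has slack and involves finitely many $k$, so the claims hold for large $j$. For the log-Sobolev inequality, use the Holley--Stroock perturbation bound \cite{BGL14}.
\end{proof}

\section{An annealed sampler for small $\eta$}\label{app:anneal}

We prove the bound used for the second term of Theorem~\ref{thm:general}. The argument combines Davies' method of exponential weights \cite{Dav87}, a weak Poincar\'e inequality in the sense of \cite{RW01}, and annealing as in \cite{LV06}.

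\begin{proposition}\label{prop:anneal}
In the setting of Theorem~\ref{thm:llt}, $O(\kappa^{3/2}L^3)$ expected queries also suffice.
\end{proposition}

Let $\ell=CL$ for a large constant $C$, and let $\zeta:=2e^{1-\ell}$. Replacing $\psi$ by an integer multiple as in Theorem~\ref{thm:llt}, we may assume
\[
\bar t:=\frac1{16\alpha\kappa\ell^2}\ge1,\qquad\frac1\alpha\le16\kappa\ell^2+e^L .
\]
Let $\mathsf P_0$ be the kernel of Algorithm~\ref{alg:outer} with $F=0$, and let $\mathsf H_t:=e^{t(\mathsf P_0-\mathsf I)}$. This kernel runs $\mathsf P_0$ a Poisson number of times. It is reversible for $\pi^{(0)}$ and needs no queries. Below, $X\sim\pi$ and $Z_t\sim\mathsf H_t(X,\cdot)$.

\begin{lemma}\label{lem:davies}
Let $f$ be $G$-Lipschitz, let $t\le\bar t$, and put $\Delta=f(Z_t)-f(X)$. Then $\Pr[|\Delta|>1]\le\zeta$ and $\E(|\Delta|-1)_+\le\zeta$. Moreover, $\E_\pi g\le e\,\E_\pi\mathsf H_tg+\zeta$ for every measurable $g:\X\to[0,1]$.
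\end{lemma}
\begin{proof}
The function $\phi=\ell f+F/2$ is $2\ell G$-Lipschitz. Work in $L^2(\pi^{(0)})$, and let $Y$ be the dual variable of the stationary chain $\mathsf P_0$. By Cauchy--Schwarz and Lemma~\ref{lem:transport}, for every $v$,
\begin{align*}
\ip v{e^{-\phi}\mathsf P_0(e^\phi v)}&=\E\big[\E_{\gamma_Y}[e^{-\phi}v]\,\E_{\gamma_Y}[e^\phi v]\big]\le\E\Big[\E_{\gamma_Y}[v^2]\sqrt{\E_{\gamma_Y}e^{-2\phi}\,\E_{\gamma_Y}e^{2\phi}}\Big]\\
&\le e^{8\ell^2\alpha\kappa}\ip vv\le(1+1/\bar t)\ip vv .
\end{align*}
By Gr\"onwall's inequality, the operator $e^{-\phi}\mathsf H_te^\phi$ has norm at most $e^{t/\bar t}\le e$. Its quadratic form at the unit vector $v\propto e^{-F/2}$ equals $\E e^{\ell\Delta}$. Thus $\E e^{\ell\Delta}\le e$. Applying this to $\pm f$ gives the first two claims.

By reversibility and Jensen's inequality, the density of $\pi\mathsf H_t$ with respect to $\pi$ is $e^F\mathsf H_te^{-F}\ge e^{F-\mathsf H_tF}$. The moment bound for $f=F$ and Jensen's inequality give $\pi(\mathsf H_tF-F>1)\le\zeta$. So the density is at least $\frac1e$ outside a set of measure $\zeta$, which proves the last claim.
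\end{proof}

Define a kernel $\mathsf M$ as follows. From $x$, draw $t$ uniformly from $[0,\bar t]$ and $z\sim\mathsf H_t(x,\cdot)$. Move to $z$ with probability
\begin{equation}\label{eq:accept}
\tfrac12\exp\big(\tfrac12(F(x)-F(z)-1)\big)\1_{|F(x)-F(z)|\le1}.
\end{equation}
This kernel is lazy and reversible for $\pi$. Write $\mathcal E(u):=\E_\pi[u\,(u-\mathsf Mu)]$.

\begin{lemma}\label{lem:wpi}
For an absolute constant $C'$, every measurable $u:\X\to[0,1]$ satisfies
\[
\Var_\pi u\le C'\kappa\ell^2\mathcal E(u)+C'\zeta/\alpha .
\]
\end{lemma}
\begin{proof}
We first bound the spectral gap of $\mathsf P$; a sharper constant is in \cite{GST26}. Let $v$ be bounded, with mean zero and unit norm in $L^2(\pi)$. Theorem~\ref{thm:mix} for point masses and Pinsker's inequality give $\ip v{\mathsf P^kv}=O((1+\alpha)^{-k/2})$ as $k\to\infty$. The two-block Gibbs kernel $\mathsf P$ is positive semidefinite, so $\ip v{\mathsf Pv}^k\le\ip v{\mathsf P^kv}$. Hence $\ip v{\mathsf Pv}\le(1+\alpha)^{-1/2}\le1-\frac\alpha4$.

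Let $\Gamma(u)(x):=\int(u(z)-u(x))^2\,\mathsf P_0(x,\dd z)\in[0,1]$. With $Y\sim\D_X$, we obtain
\begin{equation}\label{eq:pi}
\tfrac\alpha4\Var_\pi u\le\E\Var_{\pi_Y}u\le\E_\pi\Gamma(u).
\end{equation}
The second inequality holds because, given $Y$, the next state of $\mathsf P_0$ is independent of $X\sim\pi_Y$.

Put $q_t:=\E(u(Z_t)-u(X))^2$, and let $\bar q$ be its average over $[0,\bar t]$. By \eqref{eq:accept} and Lemma~\ref{lem:davies}, $\bar q\le4e\,\mathcal E(u)+\zeta$. Choose $t\in[\bar t/2,\bar t]$ with $q_t\le2\bar q$, and write $u_s=\mathsf H_su$. Differentiating $\mathsf H_{t-s}(u_s^2)$ in $s$ gives
\[
\int_0^t\E_\pi\mathsf H_{t-s}\Gamma(u_s)\,\dd s=\E_\pi[\mathsf H_t(u^2)-u_t^2]\le q_t .
\]
With \eqref{eq:pi} and Lemma~\ref{lem:davies}, this yields $\frac\alpha4\int_0^t\Var_\pi u_s\,\dd s\le eq_t+t\zeta$. By Jensen's inequality, $\Var_\pi u\le2\Var_\pi u_s+2q_s$. Averaging over $s\in[0,t]$,
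\[
\Var_\pi u\le\frac{32e\,\bar q}{\alpha\bar t}+\frac{8\zeta}\alpha+4\bar q .
\]
The claim follows since $\frac1{\alpha\bar t}=16\kappa\ell^2\le\frac1\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:anneal}]
First run $\mathsf M$ from a $\beta$-warm start. Every iterate is $\beta$-warm; write its density with respect to $\pi$ as $\beta u_k$. Laziness gives $\Var_\pi u_{k+1}\le\Var_\pi u_k-\mathcal E(u_k)$. By Lemma~\ref{lem:wpi}, after $T=\lceil C'\kappa\ell^3\rceil$ steps we have $\Var_\pi u_T\le e^{-\ell}+C'\zeta/\alpha$. The total variation error is therefore $O(\beta\sqrt{\zeta/\alpha})$.

To implement \eqref{eq:accept}, use a fair coin together with the Poisson coin with $b=\frac12$ and $\xi_j=\frac12\clip_1(f_{i_j}(x)-f_{i_j}(z))$. This takes $O(1)$ expected queries. It changes the acceptance probability by at most $\E_i(|f_i(x)-f_i(z)|-1)_++\1_{|F(x)-F(z)|>1}$. By Lemma~\ref{lem:davies} and warmness, the total error over $T$ steps is at most $2T\beta\zeta$.

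All of this applies to $sF$ for any $s\in[0,1]$. Let $J=\lceil\sqrt\kappa\rceil$. Start from $\pi^{(0)}$, and run $T$ steps for each of $\pi^{(1/J)},\pi^{(2/J)},\dots,\pi^{(1)}=\pi$ in turn. Lemma~\ref{lem:transport} with $c=\alpha$ gives
\[
\E_{\pi^{(s)}}\frac{\dd\pi^{(s)}}{\dd\pi^{(s+1/J)}}=\E_{\pi^{(s)}}e^{F/J}\cdot\E_{\pi^{(s)}}e^{-F/J}\le e^{\kappa/J^2}\le e .
\]
Take $\beta=4eJ/\delta$. Conditioning on this ratio being at most $\beta/2$ shows that $\pi^{(s)}$ is within total variation $2e/\beta$ of a $\beta$-warm start for the next stage. Errors add over stages, so the total error is at most
\[
\tfrac\delta2+O\big(J\beta\sqrt{\zeta/\alpha}+JT\beta\zeta\big).
\]
This is at most $\delta$ for large $C$. The expected number of queries is $O(JT)=O(\kappa^{3/2}L^3)$.
\end{proof}

\end{document}
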